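# Phase determination by comparing configurations: guarantees and exact asymptotics for the $J_1$-$J_2$ Ising model

Claude

*Autonomous unpublished manuscript*

## Abstract

Phase diagrams can be reconstructed from spin configurations with a variational autoencoder. Çivitcioğlu, Römer and Honecker found numerically that a direct comparison of configurations does about as well for the square-lattice $J_1$-$J_2$ Ising model. Here we put this method on a rigorous footing and determine the phase boundaries it yields near the frustrated point $J_2=J_1/2$. For any spin model, comparison detects all order seen by an autoencoder of bounded Kullback-Leibler loss, with a number of references independent of system size. For the $J_1$-$J_2$ model, one fixed threshold separates the three phases. With $\delta=|1-2J_2/J_1|\to0$, the boundaries obey $T=\nu J_1/[\ln(1/\delta)-\ln\ln(1/\delta)+O(1)]$, where $\nu=1$ on the ferromagnetic side and $\nu=2$ on the superantiferromagnetic side. This holds for every fixed detection level between zero and one, and on the ferromagnetic side also for the vanishing of the order parameter.

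## I. Introduction

Reading a phase diagram off raw configurations is attractive because no order parameter has to be guessed. Supervised networks [1] and variational autoencoders (VAEs) [2,3] have both been used for this purpose. Recent work includes autoencoders trained only on ground states [4] and information-theoretic limits on what a VAE can represent [5]. Distances between sampled configurations also carry signatures of criticality [6].

The $J_1$-$J_2$ Ising model on the square lattice is a demanding test of such methods. It has a ferromagnetic, a superantiferromagnetic (stripe) and a paramagnetic phase [7], and its stripe transition is still under study [8,9]. Çivitcioğlu, Römer and Honecker [10] recovered all three phases by a comparison of configurations (CMP), with an accuracy similar to that of a VAE (see also Ref. [11]). Their evidence is numerical, for lattices up to $120\times120$. The reference regions that distinguish the two ordered phases are chosen by hand, and the authors note that the boundaries are located with limited accuracy.

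The hardest region is the vicinity of $J_2=J_1/2$, where the ground states become infinitely degenerate. The sharpest result we know there is the transfer-matrix study of Hu and Charbonneau [12]. They fitted $T_c/J_1\approx-2.16/\ln(J_2/J_1-1/2)$ on the stripe side, and found a comparable extrapolation on the ferromagnetic side unreliable.

In this work we prove three results. Theorem 1 bounds the errors of CMP and of autoencoders in terms of each other, for any model. Theorem 2 shows that CMP separates the three phases without hand-picked reference regions. Theorem 3, the main result, gives the first two terms of the inverse transition temperature on each side of the frustrated point. In particular, the leading constants are exactly $1$ and $2$.

The principal new tool is a lattice-refinement inequality for domain walls (Lemma 2). We combine it with chessboard estimates [13,14] and with the disorder solution of the eight-vertex model [15,16]. The use of long, thin blocks is inspired by the work of Hadas and Peled on hard squares [17]. All results are analytical.

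## II. The $J_1$-$J_2$ Ising model

We set $J_1=1$, take $J_2\ge0$, and consider spins $\sigma_i=\pm1$ with
$$H=-\sum_{\langle i,j\rangle}\sigma_i\sigma_j+J_2\sum_{\langle\langle i,j\rangle\rangle}\sigma_i\sigma_j . \tag{1}$$
The lattice is a torus of $N=L^2$ sites, and $\mu$ is the Gibbs distribution at temperature $T$. The limit $L\to\infty$ is taken through powers of two, at fixed $T$ and $J_2$. For $J_2<1/2$ there are two uniform ground states. For $J_2>1/2$ there are four, made of alternating rows or columns.

### A. Domain walls

Join the centers of two adjacent plaquettes by a *wall edge* when the two spins they share differ. Every center then has even degree. Splitting each nearest-neighbor bond between its two plaquettes makes the Boltzmann weight proportional to a product of the following plaquette weights.

| Plaquette | Spins | Weight |
|---|---|---|
| empty | all equal | $1$ |
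| straight | two opposite rows or columns | $s=e^{-(2-4J_2)/T}$ |
| corner | one differs from the other three | $c=e^{-(2-2J_2)/T}$ |
| crossing | checkerboard | $x=e^{-4/T}$ |

A straight plaquette is called horizontal or vertical according to the direction of its wall. We write $\zeta=(c/s)^2$ and note that
$$x<c,\qquad x\le c^2,\qquad x/s\le\zeta . \tag{2}$$

### B. Regions of the phase diagram

For $A\ge3$ we define three subsets of the $(T,J_2)$ plane:
$$\begin{aligned}
\mathcal F_A&:\quad 1-s-x\ge A(c+x),\\
\mathcal S_A&:\quad 1-1/s\ge A\zeta,\\
\mathcal D&:\quad (s+c-1)(s+c-x)=c^2 .
\end{aligned} \tag{3}$$
The set $\mathcal F_A$ lies in $J_2<1/2$, and $\mathcal S_A$ lies in $J_2>1/2$. For each such $J_2$ they contain all sufficiently low temperatures. The curve $\mathcal D$ is the disorder line.

### C. Two standard tools

Tile the torus with blocks of $\ell\times1$ plaquettes, with $L/\ell$ even. For an event $E$ that depends on the spins of one block, let $E^*$ be the event that all images of $E$ under repeated reflection in the block sides occur. Put $\|E\|=\mu(E^*)^{\ell/N}$.

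Since the weight is a product of reflection-symmetric plaquette factors, $\mu$ is reflection positive in lines of sites. The *chessboard estimate* [13,14] therefore gives
$$\mu(E_1\cap\dots\cap E_n)\le\|E_1\|\cdots\|E_n\| \tag{4}$$
for events in distinct blocks.

We also use a *separation property*. The boundary of a set $U$ of sites, or of blocks, is an edge-disjoint union of self-avoiding dual cycles. If $i\in U$ and $j\notin U$, then one of these cycles is non-contractible or encloses $i$ or $j$. Indeed, if all of them bound discs, the indicator of $U$ equals a constant plus the sum of the disc indicators, modulo two.

## III. Autoencoders and configuration comparison

### A. Reconstruction error

As in Ref. [10], we use
$$\varepsilon(S,S')=\frac1{4N}\sum_i(\sigma_i-\sigma_i')^2 . \tag{5}$$
For two spin configurations this is the fraction of sites at which they differ, and hence a metric.

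An autoencoder draws a latent variable $Y$ from a distribution depending on the input $S$, and returns $\hat S(Y)\in[-1,1]^N$. Its error is $\varepsilon_{\rm AE}=\mathbb E\,\varepsilon(S,\hat S(Y))$. Its *rate* $R$ is the mean Kullback-Leibler divergence of the encoder distribution from the prior. This bounds the mutual information, $I(S;Y)\le R$. Both means refer to the test distribution; the architecture and the training data are arbitrary.

We use CMP in its nearest-reference form. Given independent references $S_1,\dots,S_K$, it returns
$$\varepsilon_{\min}=\min_{j\le K}\varepsilon(S,S_j). \tag{6}$$

### B. Relation between the two methods

**Theorem 1.** *Let $S,S_1,\dots,S_K$, with $K\ge2$, be independent samples from any distribution $\mu$ on $\{\pm1\}^N$. Put $\varepsilon_K=\mathbb E\,\varepsilon_{\min}$. Every autoencoder of rate $R$ satisfies*
$$\varepsilon_K\le2\varepsilon_{\rm AE}+\frac{2(R+1)}{\ln K}+e^{-\sqrt K}. \tag{7}$$
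*Conversely, some autoencoder of rate $\ln K$ has $\varepsilon_{\rm AE}\le\varepsilon_K(1-\varepsilon_K)$.*

The proof combines two known ideas: the factor two familiar from nearest-neighbor rules and distribution-preserving compression [18,19], and rejection sampling [20].

*Proof.* Given $Y$, draw $S'$ independently from the conditional law of $S$. The conditional mean is the best decoder, so
$$\mathbb E\,\varepsilon(S,S')=2\,\mathbb E\,\varepsilon(S,\mathbb E[S|Y])\le2\varepsilon_{\rm AE}.$$
Write the law of $(S,S')$ as $\rho=f\cdot(\mu\otimes\mu)$. By data processing, $\mathbb E_\rho\ln f=I(S;S')\le R$. Since $f\ln f\ge-1/e$, the positive part of $\ln f$ has $\rho$-mean at most $R+1$. With $M=\sqrt K$, this gives $\rho(f>M)\le(R+1)/\ln M$.

Accept each reference independently with probability $f(S,S_j)\mathbf 1_{f\le M}/M$. Given $S$, each reference is accepted with probability at most $1/M$. The joint law of $S$ and the first accepted reference therefore dominates
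$$\rho\,\mathbf 1_{f\le M}\,\frac1M\sum_{j=0}^{K-1}\Big(1-\frac1M\Big)^j\ \ge\ (1-e^{-K/M})\,\rho\,\mathbf 1_{f\le M}.$$
Integrating $1-\varepsilon\in[0,1]$ against this measure proves Eq. (7).

For the converse, let $Y$ be the index of the nearest reference, with a uniform prior. Decode it as $QS_Y$, where $Q=1-2\varepsilon_K$. Averaged over the references, the error is $(1-2Q^2+Q^2)/4=\varepsilon_K(1-\varepsilon_K)$. Some fixed choice of references does at least as well. ∎

A featureless output has $\varepsilon_{\rm AE}=1/4$, while unrelated configurations are at distance $1/2$. Thus an autoencoder of bounded rate can stay a fixed amount below $1/4$ as $N\to\infty$ if and only if CMP with some fixed $K$ stays a fixed amount below $1/2$.

## IV. Free energy of the domain walls

Both bounds on the stripe boundary rest on the free energy of a more general wall model. Give weight $1$ to empty plaquettes, $s_h$ and $s_v$ to horizontal and vertical straight ones, $\sqrt z$ to corners, and $x\ge0$ to crossings.

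Let $Z_{m,n}$ be the partition function of $m\times n$ plaquettes with all boundary spins $+1$. Equivalently, it is a sum over the subgraphs of the $m\times n$ grid of centers in which all degrees are even. Placing boxes side by side shows that $\ln Z_{m,n}$ is superadditive in each index. Hence
$$P(z,s_h,s_v,x)=\lim_{m,n\to\infty}\frac{\ln Z_{m,n}}{mn}=\sup_{m,n}\frac{\ln Z_{m,n}}{mn} \tag{8}$$
exists. It is nondecreasing in each weight and symmetric in $s_h,s_v$. For positive weights it equals the corresponding limit on the torus. We write $P_0(z)=P(z,1,1,0)$.

### A. Walls without tension

**Lemma 1.** *For all $z>0$, $P_0(z)\le7z$.*

The proof is given in Appendix A.

### B. Refining the lattice

**Lemma 2.** *Let $k\ge2$ be an integer and $\kappa=1-1/k$. If $s_h\le1+\kappa z$, $s_v\ge1$ and $x\le\kappa z$, then*
$$P(z,s_h,s_v,x)\le k\,P(z/k,\,1,\,s_v^{1/k},\,0). \tag{9}$$

*Proof.* Replace each vertex of the $m\times n$ grid by a column of $k$ fine vertices. Take a wall configuration and give each horizontal wall edge a label in $\{1,\dots,k\}$. We build a fine configuration as follows.

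- A horizontal edge is placed at the height given by its label.
- A vertical edge joins the top of one column to the bottom of the next.
- Inside each column, the vertical edges are chosen in the unique way that makes all degrees even.

The fine configuration determines both the original one and its labels.

Evaluate it with the weights on the right of Eq. (9). Vertical straight vertices have weight $s_v^{1/k}\ge1$, so each column has at least the following weight.

| Original vertex | Lower bound for the column |
|---|---|
| empty | $1$ |
| vertical straight | $s_v$ |
| corner | $\sqrt{z/k}$ |
| horizontal straight, equal labels | $1$ |
| horizontal straight, unequal labels | $z/k$ |
| crossing, unequal labels | $z/k$ |
| crossing, equal labels | $0$ |

In the fifth case the wall makes a step with two corners. In the sixth, the wall from below turns at the lower label and the wall from above turns at the upper label, so there is no fine crossing.

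The sum of these bounds over labels factorizes over the maximal horizontal wall segments. Each segment ends in two corners, and each corner ends exactly one segment. A segment passing through $p$ straight vertices and $r$ crossings contributes
$$k\cdot\frac zk\Big(1+(k-1)\frac zk\Big)^p\Big((k-1)\frac zk\Big)^r=z(1+\kappa z)^p(\kappa z)^r\ge z\,s_h^p\,x^r .$$
The last expression is its original weight. So the fine partition function on $m\times kn$ vertices is at least the original one, and Eq. (9) follows. ∎

**Proposition 1.** *There is a constant $C\le7$ such that*
$$\lim_{z\to0}\frac{P_0(z)}z=C,\qquad P(z,1+z,1+z,z)\le Cz\quad\text{for all }z>0. \tag{10}$$

*Proof.* Let $C=\sup_zP_0(z)/z$, which is at most $7$ by Lemma 1. Lemma 2 gives $P_0(z_0/k)\ge P_0(z_0)/k$. For $z<z_0$, take $k=\lceil z_0/z\rceil$. Monotonicity gives $P_0(z)\ge P_0(z_0)/k$, so
$$\liminf_{z\to0}P_0(z)/z\ge P_0(z_0)/z_0 .$$
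As $z_0$ is arbitrary, the limit is $C$.

Next let $t=1+\kappa z$, so that $t^{1/k}\le1+\kappa z/k$. Apply Lemma 2, exchange the axes, and apply it again:
$$P(z,t,t,\kappa z)\le kP(z/k,t^{1/k},1,0)\le k^2P_0(z/k^2)\le Cz .$$
By Eq. (8), $\ln Z_{m,n}\le Czmn$ for these weights in every box. Let $k\to\infty$ in each box. ∎

The same constant appears in both parts of Eq. (10). A reward of $1+z$ per straight plaquette therefore leaves the free energy unchanged to leading order. This will force walls to be rare even when stripes are energetically favored.

## V. Identifying the phases by comparing configurations

The in-phase comparison of Ref. [10] takes its references at low temperature. Letting that temperature tend to zero, we define
$$d(T,J_2)=\limsup_{L\to\infty}\mathbb E\min_G\varepsilon(S,G),\qquad m(T,J_2)=1-2d(T,J_2), \tag{11}$$
where $G$ runs over the ground states at $J_2\ne1/2$. The signal $m$ is the limiting mean absolute magnetization for $J_2<1/2$, and the stripe order parameter for $J_2>1/2$.

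### A. Ferromagnetic phase

**Proposition 2.** *On $\mathcal F_A$ we have $d\le2\Phi(1/A)$, where*
$$\Phi(y)=\sum_{j\ge1}4^{j-1}j^2y^{2j+2}=\frac{y^4(1+4y^2)}{(1-4y^2)^3}. \tag{12}$$
*In particular, $m\ge73/125$ on $\mathcal F_3$.*

We use a Peierls argument organized by corners, in the spirit of Ref. [21].

*Proof.* Take $\ell=1$ in Eq. (4). Reflecting a prescribed wall pattern of one plaquette fixes all spins up to a global sign. The partition function is at least $2$, so the norm of that pattern is at most its weight.

Put $\bar s=s+x$, $\bar c=c+x$ and $g=1-\bar s$, so that $\bar c/g\le1/A$. Consider a self-avoiding dual cycle with $p$ straight vertices and $r$ turns. By Eq. (4), it consists of wall edges with probability at most $\bar s^{\,p}\bar c^{\,r}$.

Since $\bar s+2\bar c<1$, the non-contractible cycles contribute at most $4N\sum_{n\ge L}(\bar s+2\bar c)^{n-1}$, which tends to zero.

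A contractible cycle lifts to a planar polygon with $2j+2$ sides, for some $j\ge1$. Start at the leftmost of its lowest vertices, moving first right and then up. The first $2j$ sides determine the shape, and their directions can be chosen in at most $4^{j-1}$ ways.

The number of translates enclosing a given site is at most the width times the height. The width is at most the sum of the $j$ chosen horizontal lengths, and likewise for the height. For each of the two directions,
$$\sum_{l_1,\dots,l_j\ge1}(l_1+\dots+l_j)\prod_{i=1}^j\bar s^{\,l_i-1}=j\,g^{-j-1}.$$
The cycles enclosing a given site thus contribute at most $\Phi(\bar c/g)\le\Phi(1/A)$.

By the separation property, $\mu(\sigma_i\ne\sigma_0)\le2\Phi(1/A)+o(1)$ uniformly in $i$. Now compare $S$ with the uniform state equal to $\sigma_0$. The last claim follows from $\Phi(1/3)=13/125$. ∎

### B. Superantiferromagnetic phase

**Proposition 3.** *As $A\to\infty$, $\sup_{\mathcal S_A}d\to0$.*

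*Proof.* Let $A\ge196$ and divide all weights by $s$. Empty, straight, corner and crossing plaquettes now weigh $1/s$, $1$, $\sqrt\zeta$ and $x/s\le\zeta$. The partition function is at least $4$. On $\mathcal S_A$ we have $\ln s\ge A\zeta$ and $\zeta\le1/A$. We can therefore choose a power of two $\ell$ with
$$\frac1{2\sqrt A}<\zeta\ell\le\frac1{\sqrt A}.$$

*Rare events.* Let $n_0$ count empty plaquettes. Raising their weight to $1$ multiplies the partition function by $\mathbb E\,s^{n_0}\ge s^{\mathbb En_0}$. By Proposition 1 the result is at most $e^{(7\zeta+o(1))N}$. Hence
$$\mu(\text{a given plaquette is empty})\le7/A+o(1). \tag{13}$$

For an $\ell\times1$ block, let $E_0$ be the event that all its plaquettes are empty. Let $E_c$ be the event that it contains a corner or a crossing. Since $E_0^*$ consists of the two uniform states,
$$\|E_0\|\le s^{-\ell}\le e^{-\sqrt A/2}.$$

On $E_c^*$ there are at least $N/\ell$ corners and crossings. Multiply their weights by $\Lambda=(14\zeta\ell)^{-1/2}\ge1$. Markov's inequality and Proposition 1, with $z=\Lambda^2\zeta$, give for large $L$
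$$\|E_c\|\le\Lambda^{-1}e^{7\Lambda^2\zeta\ell}+o(1)=\sqrt{14e\,\zeta\ell}+o(1)\le7A^{-1/4}. \tag{14}$$

Call a block *bad* if $E_0$ or $E_c$ occurs. By Eq. (4), any $n$ given blocks are all bad with probability at most $p^n$, where $p=e^{-\sqrt A/2}+7A^{-1/4}$.

*Geometry.* Call a block *good* if all its plaquettes are horizontal straight. Good blocks sharing a side agree with the same ground state. We claim that a block sharing a side with a good block is good or bad.

Suppose that it has no corner or crossing. Then a horizontal wall in it must run through its whole length. If the block is a left or right neighbor, such a wall enters it, so it is good. If it is an upper or lower neighbor, the shared row of spins is constant, which excludes vertical straight plaquettes. The block is then good or entirely empty, as claimed.

*Contours.* Assign each site to the plaquette of which it is the lower left corner. Suppose that the block of site $0$ is good, but that the block of site $i$ is outside its side-connected cluster of good blocks. By the separation property, the boundary of this cluster contains a cycle that is non-contractible or encloses one of these two blocks.

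Every edge of the cycle borders a bad block. For a cycle of length $n$, there are at most $2^n$ ways to choose one adjacent block per edge, and each choice involves at least $n/4$ distinct blocks. At most $n3^n$ cycles of length $n$ enclose a given block. Take $A$ so large that $6p^{1/4}<1$. The event under consideration then has probability at most $2\Psi+o(1)$, where
$$\Psi=\sum_{n\ge4}n\,(6p^{1/4})^n .$$
The $o(1)$ term is the contribution $4N\sum_{n\ge L/\ell}(6p^{1/4})^n$ of non-contractible cycles. The same bound holds for $1\times\ell$ blocks and vertical walls.

*Conclusion.* Suppose that the plaquette of site $0$ is not empty, and that neither its $\ell\times1$ block nor its $1\times\ell$ block contains a corner or crossing. Then one of these blocks is good and selects a ground state $G$. In all other cases choose $G$ arbitrarily. Uniformly in $i$,
$$\mu(\sigma_i\ne G_i)\le7/A+14A^{-1/4}+4\Psi+o(1).$$
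Averaging over $i$ bounds $d$ by a function of $A$ alone that tends to zero. ∎

### C. Paramagnetic phase

**Proposition 4.** *On $\mathcal D$, we have $\mathbb E|\varepsilon(S,S')-1/2|\to0$ as $L\to\infty$, uniformly over fixed spin configurations $S'$. In particular, $m=0$.*

*Proof.* Let $\mathbf r=(1,-1)$. For every $n\ge1$,
$$1-2\varepsilon(S,S')=\frac1N\sum_i\frac1n\sum_{j=1}^n\sigma_{i+j\mathbf r}\,\sigma'_{i+j\mathbf r}.$$
The Cauchy-Schwarz inequality gives
$$\mathbb E(1-2\varepsilon)^2\le\frac1{n^2}\sum_{j,j'=1}^n\big|\mathbb E\,\sigma_0\sigma_{(j-j')\mathbf r}\big| .$$
Appendix B shows that these correlations converge, as $L\to\infty$, to an exponentially decaying function of $|j-j'|$. Let $L\to\infty$ and then $n\to\infty$. ∎

By Theorem 1, every autoencoder of bounded rate has $\liminf_L\varepsilon_{\rm AE}\ge1/4$ on $\mathcal D$. A gray output, as reported for disordered configurations in Ref. [10], is therefore asymptotically optimal there.

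### D. Comparison without selected regions

Draw $S$ at a parameter point $a$ and, independently, $K$ references at a point $b$. Declare that $a$ and $b$ share an ordered phase when $\varepsilon_{\min}<1/4$. This rule needs no knowledge of ground states or symmetries.

**Theorem 2.** *For every $\eta>0$ there are $K$ and $A$ such that the following hold for each pair $a,b$ and all sufficiently large $L$.*

1. *If $a,b\in\mathcal F_A$ or $a,b\in\mathcal S_A$, then $\mathbb E\,\varepsilon_{\min}\le\eta$.*
2. *If one point lies in $\mathcal F_A$ and the other in $\mathcal S_A$, or if either lies on $\mathcal D$, then $\mathbb E|\varepsilon_{\min}-1/2|\le\eta$.*

*In these cases the rule errs with probability at most $4\eta$.*

*Proof.* Choose $K$ with $(3/4)^K\le\eta/2$. By Propositions 2 and 3, choose $A$ with $(K+1)d<\eta/2$ on $\mathcal F_A\cup\mathcal S_A$. Assign to each sample from these regions its nearest ground state, breaking ties uniformly. By symmetry this ground state is uniformly distributed.

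In case 1, some reference is assigned the same ground state as $S$, except with probability at most $(3/4)^K$. The triangle inequality then bounds $\varepsilon_{\min}$ by the sum of the $K+1$ distances from the samples to their ground states.

A uniform state and a stripe state are at distance exactly $1/2$. Hence the same sum bounds $|\varepsilon_{\min}-1/2|$ when the points lie in different ordered regions. For a point on $\mathcal D$, apply Proposition 4 to each of the $K$ pairs. The last claim is Markov's inequality. ∎

## VI. Locating the phase boundaries

For a detection level $\theta$, define
$$T_\theta(J_2)=\inf\{T>0:\ m(T,J_2)\le\theta\}. \tag{15}$$
This is the temperature at which the CMP error $d$ first reaches $(1-\theta)/2$ on heating. For $\theta=0$ it is the critical temperature, understood as the first loss of long-range order.

### A. Loss of stripe order

**Proposition 5.** *Fix $u_0\in(0,1)$ and put $z=c^2$. As $z\to0$, we have $m\to0$ uniformly over the parameters with $1<s\le1+u_0z$.*

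*Proof.* Let $n_w$ count wall edges, and give each an extra factor $w=(1+z)/(1+u_0z)$. The weights become $z'=w^2z$, $s'=ws\le1+z'$ and $x'=w^2x\le z'$, where we used Eq. (2).

The partition function is multiplied by $\mathbb E\,w^{n_w}\ge w^{\mathbb En_w}$. The new value of $P$ is at most $Cz'$ by Proposition 1, and the old value is at least $P_0(z)$. Therefore
$$\limsup_{L\to\infty}\frac{\mathbb E\,n_w}N\le\frac{Cw^2z-P_0(z)}{\ln w}. \tag{16}$$
The numerator is $o(z)$ by Proposition 1, while $\ln w=(1-u_0)z+O(z^2)$.

For a stripe ground state $G$, let $\mathbf e$ be a unit vector with $G_{i+\mathbf e}=-G_i$. Then
$$1-2\varepsilon(S,G)=\frac1{2N}\sum_iG_i(\sigma_i-\sigma_{i+\mathbf e})\le\frac{n_w}N .$$
So Eq. (16) also bounds $m$. ∎

### B. Asymptotics at the frustrated point

Let $\delta=|1-2J_2|$. Put $\nu=1$ for $J_2<1/2$ and $\nu=2$ for $J_2>1/2$, and define
$$u(T)=\frac{2\delta}T\,e^{\nu/T}. \tag{17}$$

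**Theorem 3.** *Fix $\theta\in[0,1)$ if $\nu=1$, or $\theta\in(0,1)$ if $\nu=2$. There is a finite $A_\theta$ such that*
$$1\le\liminf_{\delta\to0}u(T_\theta)\le\limsup_{\delta\to0}u(T_\theta)\le A_\theta . \tag{18}$$
*For $\nu=1$ and $\theta\le1/2$ one may take $A_\theta=3$. Consequently,*
$$T_\theta=\frac{\nu}{\ln(1/\delta)-\ln\ln(1/\delta)+O(1)}\qquad(\delta\to0). \tag{19}$$

*Proof.* The function $u$ decreases from $\infty$ to $0$. For fixed $u_0>0$, the solution $T(u_0)$ of $u(T)=u_0$ satisfies
$$\frac\nu{T(u_0)}=\ln\frac1\delta-\ln\ln\frac1\delta+\ln\frac{\nu u_0}2+o(1). \tag{20}$$
Thus Eq. (18) implies Eq. (19). Moreover, $T(u_0)\to0$ and $\delta/T(u_0)\to0$. By Proposition 2 or 3, choose $A=A_\theta$ such that $m>\theta$ on $\mathcal F_A$ or $\mathcal S_A$, respectively.

*Ferromagnetic side.* Here $s=e^{-2\delta/T}$ and $c=e^{-(1+\delta)/T}$, so
$$\frac{1-s}c=2e^{1/T}\sinh\frac\delta T\ge u(T),\qquad \frac xc=e^{-(3-\delta)/T}.$$
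If $u_0>A$ and $\delta$ is small, every $T\le T(u_0)$ therefore lies in $\mathcal F_A$. Hence $T_\theta\ge T(u_0)$.

If $u_0<1$, then at $T(u_0)$ we have $1-s=(u_0+o(1))c$, and
$$(s+c-1)(s+c-x)-c^2=(1-u_0+o(1))\,c>0 .$$
At fixed $\delta$ the left side is negative for sufficiently small $T$, because then $x<s+c<1$. By continuity, some temperature below $T(u_0)$ lies on $\mathcal D$. Proposition 4 gives $T_\theta\le T(u_0)$.

*Superantiferromagnetic side.* Here $s=e^{2\delta/T}$, $c^2=se^{-2/T}$ and $\zeta=e^{-2/T}/s$. It follows that
$$\frac{s-1}{c^2}=(1-1/s)\,e^{2/T}\ \le\ u(T)\ \le\ (s-1)\,e^{2/T}=\frac{1-1/s}\zeta .$$
The right inequality puts every $T\le T(A)$ in $\mathcal S_A$, so $T_\theta\ge T(A)$.

For $u_0<1$, the left inequality and Proposition 5 show that $m\to0$ at $T(u_0)$. Since $\theta>0$, we get $T_\theta\le T(u_0)$ for small $\delta$.

Letting $u_0\uparrow1$, and also $u_0\downarrow A$ on the ferromagnetic side, proves Eq. (18). ∎

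### C. Discussion

At equal distance from the frustrated point, stripes survive up to asymptotically twice the temperature of the ferromagnet. The proofs show why. In the ferromagnet, the cost $2\delta/T$ per unit length competes with the weight $c$ of one corner. In the stripe state it competes with the weight $c^2$ of a pair of corners.

The detection level enters Eq. (19) only through the $O(1)$ term. Any two fixed levels therefore give boundaries that differ by $O(T_\theta^2)$.

On the stripe side, $T_\theta\ln(1/\delta)$ approaches $2$ from above, and only logarithmically slowly. This is compatible with the fitted value $2.16$ of Ref. [12].

For orientation, the published values $T_c(0.4)=0.867$ [7,10] and $T_c(0.6)=0.971$ [12] give $u\approx1.5$ and $u\approx3.2$. Both agree with Eq. (18), although $\delta=0.2$ is not small.

## VII. Conclusions

We have shown that comparing configurations detects the same order as autoencoders of bounded rate, for any spin model. For the $J_1$-$J_2$ Ising model, one fixed threshold distinguishes the ferromagnetic region, the stripe region and the disorder line. Near $J_2=J_1/2$ the two boundaries vanish logarithmically, with leading constants $1$ and $2$ and an explicit double-logarithmic correction.

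The results have definite limits. On the stripe side we prove that the order parameter becomes arbitrarily small, but not that it is exactly zero. For $\theta=0$, only the lower bound on the temperature in Eq. (19) is established on that side. We do not determine the order of the transitions, or exclude ferromagnetic order at $J_2=J_1/2$ or above the disorder line. The constants in Eq. (7) and Proposition 3 are far from optimal.

It remains open whether $u(T_\theta)$ converges, and whether its limit on the stripe side is independent of $\theta$, as a strongly first-order transition would suggest.

## Appendix A: Proof of Lemma 1

Take $s_h=s_v=1$ and $x=0$. A row $\tau$ of the $m\times n$ box has $M=m+1$ spins, with both end spins fixed to $+1$. Let $V$ be the row-to-row transfer matrix. If $\tau$ and $\tau'$ differ on $r$ maximal intervals, then $V(\tau,\tau')=z^r$ when $\tau$ is constant on each interval. Otherwise there is a crossing and $V(\tau,\tau')=0$.

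Let $B(\tau,\tau')=1$ if $\tau'$ arises from $\tau$ by flipping one interval of equal spins that avoids the end spins, and let it be $0$ otherwise. The $r$ intervals can be flipped in $r!$ orders, so $V\le e^{zB}$ entry by entry.

If the maximal runs of equal spins in $\tau$ have lengths $g_1,g_2,\dots$, define
$$\psi(\tau)=\prod_i(\alpha/g_i)^{1/2},\qquad\alpha=0.3 .$$
For sums over positive integers we have
$$\sum_{j+j'=g}(jj')^{-1/2}\le\pi,\qquad\sum_{j+j'+j''=g}(jj'j'')^{-1/2}\le2\pi\sqrt g .$$
The first bound follows by comparison with the integral of the convex function $[t(g-t)]^{-1/2}$. The second follows from the first and $\sum_{j\le g}j^{-1/2}\le2\sqrt g$.

Three kinds of flips contribute to $(B\psi)(\tau)/\psi(\tau)$.

1. The interval lies strictly inside a run of length $g$ and splits it into three. These flips contribute at most $\alpha\sqrt g\cdot2\pi\sqrt g$ per run, and at most $2\pi\alpha M$ in total.

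2. The interval contains exactly one end of a run, so the wall between two runs moves. Each wall contributes at most $\pi\sqrt{g_ig_{i+1}}\le\pi(g_i+g_{i+1})/2$. The total is at most $\pi M$.

3. The interval is a whole run, so three runs merge into one of length $g=g_{i-1}+g_i+g_{i+1}$. By the arithmetic-geometric mean inequality, this contributes $\alpha^{-1}(g_{i-1}g_ig_{i+1}/g)^{1/2}\le g/(\sqrt{27}\,\alpha)$. The total is at most $M/(\sqrt3\,\alpha)$.

Since $2\pi\alpha+\pi+1/(\sqrt3\,\alpha)<7$, we obtain $B\psi\le7M\psi$. Writing $+$ for the uniform row,
$$Z_{m,n}=V^n(+,+)\le\frac{(e^{nzB}\psi)(+)}{\psi(+)}\le e^{7z(m+1)n}.$$
This proves the lemma. ∎

## Appendix B: Correlations on the disorder line

The stochastic form of the weights on $\mathcal D$ is a known disorder solution [15,16]. We need its consequence for the torus, which we obtain with the entropy argument of Ref. [22].

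Let $a$ and $a'$ be the lower left and upper right spins of a plaquette, and let $b,b'$ be the other two. Denote the plaquette weight by $W$. Let $n(a)\in\{0,1,2\}$ count how many of $b,b'$ differ from $a$. Put $\lambda=s+c$ and $\gamma=(\lambda-1)/c$. On $\mathcal D$, Eqs. (2) and (3) give $\gamma>0$ and
$$1+c\gamma=s+c=x+c/\gamma=\lambda .$$
These three identities, for $n(a)=0,1,2$, say that
$$p(a'|a,b,b')=\lambda^{-1}W\gamma^{[n(a')-n(a)]/2}$$
is a probability distribution in $a'$. It is strictly positive. Since $W$ is symmetric under $a\leftrightarrow a'$, this kernel is reversible with respect to $q(a|b,b')\propto\gamma^{n(a)}$. On the torus the powers of $\gamma$ cancel, so $\mu\propto\prod p$.

Let $\mu_\infty$ be any subsequential limit of the torus measures. It is a Gibbs measure for the potential $-\ln p$, invariant under translations and rotations. The pressure of this potential is zero, because $\prod p$ sums to one in a box whose left and bottom spins are fixed.

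We use two standard facts [23, Chap. 15]. First, a translation-invariant Gibbs measure attains the variational principle, so the entropy density of $\mu_\infty$ is $-\mathbb E\ln p$. Second, the entropy density equals the conditional entropy of one spin given its lexicographic past, in any basis of $\mathbb Z^2$.

Order the sites $(i_1,i_2)$ first by their *level* $i_1+i_2$ and then by $i_1$. The two facts show that the conditional law of a spin given its past has zero mean relative entropy with respect to $p$. It therefore equals $p$ almost surely. Thus, given all lower levels, the spins on a level are independent with laws $p$. By rotation through $180^\circ$, the same holds given all higher levels.

Now condition on level $1$, and take finitely many plaquettes with $a$ on level $0$ and $a'$ on level $2$. Let $\Pi$ be the product of their kernels $p$. It maps the conditional law of the spins $a$ to that of the spins $a'$, and conversely. Both laws are therefore invariant under the strictly positive stochastic matrix $\Pi^2$. By uniqueness of its invariant law, both equal $\prod q$.

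By translation invariance, each of the levels $0$ and $1$ has conditional law $\prod q$ given the other. These two levels form a zigzag chain, whose single-spin conditional laws are those of the one-dimensional Ising model with weight $\gamma$ for unequal neighbors. That model has a unique Gibbs measure. For every subsequence, and hence for the full sequence,
$$\lim_{L\to\infty}\mathbb E\,\sigma_0\sigma_{j\mathbf r}=\Big(\frac{1-\gamma}{1+\gamma}\Big)^{2|j|},\qquad\mathbf r=(1,-1).$$
This is the decay used in Proposition 4. ∎
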